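\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\setlist[enumerate]{label=(\alph*)}

\title{Generic Square Classes and the Arason--Pfister Property\\
of Finitely Generated Witt Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

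\begin{document}
\maketitle

\begin{abstract}
Lorenz and Sch\"onert verified the Elementary Type Conjecture for abstract
Witt rings with at most $2^7$ square classes under the assumption of the
Arason--Pfister property $AP_3$. We remove this assumption. More generally,
we prove that a smallest counterexample to the conjecture, whatever its size,
satisfies $AP_k$ for all $k$. The conjecture is therefore equivalent to its
$AP_3$ version. We also obtain the Arason--Pfister Hauptsatz and Milnor's
presentation of the graded Witt ring for all abstract Witt rings with at most
$2^9$ square classes.
\end{abstract}

\section{Introduction}

Quaternionic structures, or equivalently abstract Witt rings in the sense of
Marshall \cite{Marshall}, axiomatize the theory of quadratic forms over fields
of characteristic not $2$. Such a structure has \emph{order} $n$ if it has
$2^n$ square classes. The \emph{Elementary Type Conjecture} (ETC) predicts that
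every structure of finite order arises by direct products and group extensions
from the structures of $\mathbb C$, $\mathbb R$, finite fields and dyadic local
fields. A survey is given in \cite{MarshallETC}.

The axioms can be chosen in two ways. Marshall and Yucas \cite{MY} require
the quaternions to lie in an abelian group, as they do in the Brauer group of
a field. This amounts to the case $k=3$ of the \emph{Arason--Pfister property}
\begin{equation}
\text{every form in $I^k$ of dimension less than $2^k$ is hyperbolic,}
\tag{$AP_k$}
\end{equation}
where $I$ is the fundamental ideal. Over fields, $AP_k$ holds for all $k$
\cite{AP}. The definition in \cite{Marshall} makes no such requirement. As in
\cite{LS}, we write 3ETC for the restriction of the ETC to structures with
$AP_3$, and wETC for its further restriction to structures of fields.

Carson and Marshall \cite{CM} proved the ETC up to order $5$ in 1982. Lorenz
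and Sch\"onert reached two further orders by a computer search, whose encoding
of a structure as a matrix depends on $AP_3$.

\begin{theorem}[{Lorenz and Sch\"onert, \cite[Theorem 7.5]{LS}}]\label{thm:LS}
A quaternionic structure of order at most $7$ that satisfies $AP_3$ is of
elementary type.
\end{theorem}

Pstr\k{a}gowski \cite{P} has since proved the Galois theoretic form of the
conjecture. Through the work of Jacob and Ware \cite{JW}, this yields the wETC
in every order. His proof constructs valuations on the given field, and it is
not known whether every quaternionic structure comes from a field (see
\cite[Section 10]{BE}). So the ETC and the 3ETC are not settled by his result.
We also mention that a proof of $AP_k$ for all special groups is announced in
the preprint \cite{RRM}. The later paper \cite[Section 2]{LS} lists this
question as open for every $k\ge3$, and we make no use of \cite{RRM}.

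In this paper we show that \emph{the ETC holds up to order $n$ if and only if
the 3ETC does}, for every $n$ (Theorem~\ref{thm:main}). In particular,
\emph{every quaternionic structure of order at most $7$ is of elementary type}.
The same method shows that every structure of order at most $9$ satisfies all
$AP_k$ and has a quadratic graded Witt ring (Corollary~\ref{cor:seven}). Our
arguments involve no machine computation beyond the results we quote. We do
not decide the ETC in order $8$ or higher.

The main step is to find a square class $a$ with
\[
\ann\Pf{a}\cap I^m=\Pf{-a}I^{m-1}\qquad\text{for all } m\ge3 .
\]
This identity reduces questions about $I^m$ to two smaller Witt rings. We
obtain $a$ by optimizing two numerical invariants, one after the other. The
model is the familiar fact, used for instance by Duflo and Vergne \cite{DV},
that in a space of linear maps over an infinite field, every member sends the
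kernel of a member of maximal rank into the image of the latter. This fails
over $\F_2$, and we replace it by information on quotients of the Witt ring.
Induction over such quotients goes back to Marshall's treatment of the reduced
case, and extremal square classes of a different kind were used by Fitzgerald
\cite{F}.

Section~\ref{sec:QS} fixes notation and recalls Pfister quotients. In
Section~\ref{sec:Gen} we exhibit regular and generic square classes in
structures of elementary type. Section~\ref{sec:Ext} contains the extremal
argument, from which we deduce the Arason--Pfister property in
Section~\ref{sec:AP}. The applications to the ETC follow in
Section~\ref{sec:ETC}.

\section{Quaternionic Structures and Pfister Quotients}\label{sec:QS}

We follow the conventions of \cite[Section 2]{LS}.

\begin{definition}
A \emph{quaternionic structure} $S=(G,-1,q)$ consists of a group $G$ of
exponent at most $2$, an element $-1\in G$, and a map $q$ from $G\times G$ onto
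a set with base point $0$, subject to the following for all $a,b,c,d\in G$:
\begin{enumerate}[label=(Q\arabic*)]
\item $q(a,-a)=0$;
\item $q(a,b)=q(b,a)$;
\item $q(a,b)=q(a,c)$ if and only if $q(a,bc)=0$;
\item if $q(a,b)=q(c,d)$, then $q(a,b)=q(a,x)=q(c,x)$ for some $x\in G$.
\end{enumerate}
\end{definition}

All structures in this paper are finite. We write $W=W(S)$ for the Witt ring
and $I=I(S)$ for its fundamental ideal. The ring $W$ is the quotient of $\Z[G]$
by the relations $[1]+[-1]=0$ and $(1-[a])(1-[b])=0$ for $q(a,b)=0$. We put
$\Pf a=\qf{1,-a}$, so that
\[
\Pf a+\Pf{-a}=2,\qquad \Pf a\Pf{-a}=0,\qquad \Pf a^2=2\Pf a .
\]
The set of elements represented by a form $\varphi$ is $D(\varphi)$. The
\emph{value group} $V(a)=D(\Pf a)=\{b\mid q(a,b)=0\}$ contains $-a$.

We use the following basic facts from \cite[Chapters 2 and 3]{Marshall}. For
forms $\varphi,\psi$ of positive dimension, $D(\varphi\perp\psi)$ is the union
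of the sets $D(\qf{x,y})$ with $x\in D(\varphi)$, $y\in D(\psi)$, and
$\varphi\perp\psi$ is isotropic if and only if $D(\varphi)$ meets $-D(\psi)$.
A Pfister form $\pi$ satisfies $x\pi\cong\pi$ for $x\in D(\pi)$. Finally,
$\ell(a):=\Pf a+I^2$ defines an isomorphism $\ell\colon G\to I/I^2$.

The next lemma is essentially contained in \cite[Chapter 4]{Marshall}. As
everything below rests on it, we give a proof.

\begin{lemma}\label{lem:quot}
Let $1\ne a\in G$, and let $J_a\subset W$ be the ideal generated by all
$\Pf y$ with $y\in V(a)$.
\begin{enumerate}
\item Every $\psi\in W$ is congruent modulo $J_a$ to a form $\psi_0$, possibly
of dimension $0$, such that $\Pf a\otimes\psi_0$ is anisotropic. In particular,
$\ann\Pf a=J_a$.
\item The map $(b,c)\mapsto\Pf{b,c}+J_a$ defines a quaternionic structure
$S_a$ on $G/V(a)$, and $W(S_a)=W/J_a$.
\item $J_a\cap I^2=J_aI$.
\end{enumerate}
\end{lemma}
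\begin{proof}
(a): If $\Pf a\otimes\qf{x_1,\dots,x_r}$ represents $z$, then so does
$\qf{x_1y_1,\dots,x_ry_r}$ for suitable $y_i\in V(a)$. Hence
$\qf{x_1,\dots,x_r}$ is congruent modulo $J_a$ to an $r$-dimensional form
$\qf{z,\dots}$. Now let $\Pf a\otimes\psi$ be isotropic. Since $\Pf a$ is
anisotropic, we have $\psi=\qf x\perp\psi_1$ with $\dim\psi_1\ge1$, and there
is $z\in xV(a)$ with $-z\in D(\Pf a\otimes\psi_1)$. So $\psi$ is congruent to a
form $\qf{z,-z,\dots}$ of the same dimension. We cancel $\qf{z,-z}$ and repeat.
As $J_a\Pf a=0$, the description of the annihilator follows.

(b): The axioms (Q1) and (Q2) are clear, and (Q3) follows from
$\Pf{b,c}-\Pf{b,c'}=c'\Pf{b,cc'}$. If $\Pf{b,c}\equiv\Pf{d,f}$ modulo $J_a$,
then the $8$-dimensional form $-c\Pf{a,b}\perp f\Pf{a,d}$ is Witt equivalent to
$\Pf a\otimes\qf{b,-d}$ and thus isotropic. Take
$x\in cD(\Pf{a,b})\cap fD(\Pf{a,d})$. Then $\Pf{a,b,cx}=0=\Pf{a,d,fx}$, which
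gives (Q4) by (a) and (Q3). The presentations of the two Witt rings yield
mutually inverse maps between $W(S_a)$ and $W/J_a$.

(c): We have $2\in I$, $W=\Z+I$ and $\Pf y+\Pf{y'}-\Pf{yy'}=\Pf{y,y'}$. So
every element of $J_a$ is congruent modulo $J_aI$ to some $\Pf y$ with
$y\in V(a)$. If the element lies in $I^2$, then $y=1$.
\end{proof}

We call the structures $S_a$ with $a\neq1$ the \emph{Pfister quotients} of $S$.

\begin{definition}
Let $\gr(S)=\bigoplus_{m\ge0}I^m/I^{m+1}$. This commutative $\F_2$-algebra is
generated by $I/I^2$. Let $K=K(S)=\bigoplus_m K_m$ be the symmetric algebra of
$I/I^2$ modulo the relations that hold in degree $2$ of $\gr(S)$. The canonical
surjection $K(S)\to\gr(S)$ is bijective in degrees at most $2$. If it is
bijective in all degrees, we say that $\gr(S)$ is \emph{quadratic}.

We put $e=\ell(-1)$. For a subgroup $U\subset G$, we write $(U)$ for the ideal
of $K$ generated by $\ell(U)$.
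\end{definition}

In $K$ we have $\ell(a)\ell(y)=0$ for $y\in V(a)$, and in particular
$\ell(a)^2=e\ell(a)$. By \cite[Corollary 4.9]{LS}, $K(S)$ is the abstract
version of Milnor's $K$-ring modulo $2$. So quadraticity of $\gr(S)$ is the
analogue of Milnor's conjecture on the graded Witt ring, which was proved for
fields in \cite{OVV}.

\begin{lemma}\label{lem:Kquot}
For $a\ne1$ we have $K(S_a)=K(S)/(V(a))$.
\end{lemma}
\begin{proof}
Both algebras are defined by generators of degree $1$ and relations of degree
$2$. They agree in degree $1$ by Lemma~\ref{lem:quot}(b), and in degree $2$ by
Lemma~\ref{lem:quot}(c).
\end{proof}

\section{Generic Square Classes}\label{sec:Gen}

A structure is of \emph{elementary type} if it can be obtained from the
building blocks in (B) below by the operations (P) and (E). The stated
properties are found in \cite[Section 3 and the proof of Proposition 4.12]{LS}.
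Primes indicate objects attached to $S'$ or $S''$.
\begin{itemize}
\item[(B)] The blocks $\LL_0$, $\LL_{1,0}$, $\LL_{1,1}$ have $I^2=0$. The block
$\LL_1$ has $W=\Z$ and $I=2\Z$. A block of \emph{local type} has order at least
$3$, $|I^2|=2$ and $I^3=0$, and its pairing $K_1\times K_1\to K_2\cong\F_2$ is
nondegenerate.
\item[(P)] The \emph{direct product} $S=S'\times S''$ has $G=G'\times G''$,
$\Pf{a'a''}=(\Pf{a'},\Pf{a''})$ and $I^m=I'^m\times I''^m$ for $m\ge1$.
\item[(E)] The \emph{group extension} $S=S'[x]$ has $G=G'\cup xG'$, $-1\in G'$,
and $W$ is the group ring of $\{1,x\}$ over $W'$. For every $b\in xG'$, the
elements $1,\Pf b$ form a $W'$-basis of $W$, and
$I^m=I'^m\oplus I'^{m-1}\Pf b$ for $m\ge1$.
\end{itemize}

\begin{lemma}\label{lem:ets}
The class of structures $S$ that satisfy all $AP_k$ and have quadratic $\gr(S)$
is closed under (P) and (E). It contains all structures of elementary type.
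\end{lemma}
\begin{proof}
The blocks come from fields, so they satisfy all $AP_k$. This condition is
preserved by (P) and (E) according to \cite[Proposition 4.12]{LS}.

The algebra $\gr(S'\times S'')$ is the quotient of $\gr(S')\otimes\gr(S'')$ by
the relations $\ell(a')\ell(a'')=0$, and
$\gr(S'[x])=\gr(S')[\tau]/(\tau^2-e\tau)$. So quadraticity is preserved as
well. It is clear for the blocks of order at most $1$. For a block of local
type and $u\in K_1$, choose $v\neq0$ with $uv=0$ and then $w$ with $vw\ne0$.
Since $vw$ spans $K_2$, we get $uK_2=0$. Hence $K_3=0$.
\end{proof}

For structures of elementary type we thus identify $K(S)$ with $\gr(S)$. The
following notion is a truncated form of regularity for modules over exterior
algebras, see \cite{AAH}.

\begin{definition}
Let $S$ be any structure, $b\in G$, and $M$ a graded $K$-module with $eM=0$.
Multiplication by $\ell(b)$ makes $M$ a cochain complex, whose cohomology is
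\[
H^m(M,b)=\{u\in M_m\mid \ell(b)u=0\}\big/\ell(b)M_{m-1}.
\]
Given a subgroup $U\subset G$ containing $-1$, we call $b$ \emph{$U$-regular}
if $H^m(K/(U),b)=0$ for all $m\ge2$. This only depends on the coset $bU$.
\end{definition}

\begin{lemma}\label{lem:regular}
Let $S$ be of elementary type, $U\subset G$ a subgroup containing $-1$, and
$X=K/(U)$. Then $U$-regular elements exist, and $X_2=\sum_b\ell(b)X_1$, where
$b$ runs over all of them.
\end{lemma}
\begin{proof}
If $X_2=0$, every element is $U$-regular and we are done. We use induction on
the construction of $S$.

(B): We have $X_2=0$ unless $S$ is of local type and $U=\{1\}$. In that case
$X_3=0$ and $X_2=\ell(b)X_1$ for all $b\ne1$, so all $b\neq 1$ are $U$-regular.

(P): Let $U',U''$ be the projections of $U$, and put $X'=K'/(U')$ and
$X''=K''/(U'')$. Since $K_1'K_1''=0$, we have $X_m=X'_m\oplus X''_m$ and
\[
\ell(b'b'')X_{m-1}=\ell(b')X'_{m-1}\oplus\ell(b'')X''_{m-1}
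\qquad\text{for } m\ge2 .
\]
So $b'b''$ is $U$-regular whenever $b'$ is $U'$-regular and $b''$ is
$U''$-regular, and the claim follows.

(E): Put $X'=K'/(U\cap G')$. If $U\subset G'$, then $X=X'\oplus X'\ell(b)$ is
free over $X'$ with $\ell(b)^2=0$ for every $b\in xG'$. So all elements of
$xG'$ are $U$-regular, and they generate $G$. Otherwise we may assume $x\in U$.
Then $X=X'$, and the induction hypothesis applies.
\end{proof}

Regularity only concerns $K$ modulo $e$. We also have to control the elements
of $W$ that are killed by $2$.

\begin{definition}
For any structure $S$ and $m\ge0$, put
\[
T_m=T_m(S)=\{\varphi\in I^m\mid 2\varphi=0\}.
\]
If $S$ is of elementary type, we fix a construction of $S$ and define the
nonempty set $\Gamma(S)\subset G$ of \emph{generic} square classes as follows.
We let $\Gamma(S)=G$ for the blocks of order at most $1$ and
$\Gamma(S)=G\setminus\{\pm1\}$ for those of local type. Further,
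$\Gamma(S'\times S'')=\Gamma(S')\times\Gamma(S'')$ and $\Gamma(S'[x])=xG'$.
\end{definition}

\begin{lemma}\label{lem:generic}
Let $S$ be of elementary type.
\begin{enumerate}
\item $T_2\cap\ann\Pf b=\Pf bT_1$ for all $b\in\Gamma(S)$.
\item $T_2=\sum_{b\in\Gamma(S)}\Pf bT_1$.
\item Let $U\subset G$ be a subgroup with $-1\in U$ and
$\ell(U)K_2\subset eK_2$. Then every $b\in\Gamma(S)$ is $U$-regular.
\item If $m\ge0$, $\varphi\in I^m$ and $2\varphi\in I^{m+2}$, then
$\varphi\in T_m+I^{m+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusions $\supset$ in (a) and (b) are clear, as $\Pf b^2=2\Pf b$. Part
(d) always holds for $m=0$: if $\varphi\notin I$ and $2\varphi\in I^2$, then
$e=0$, so $-1=1$ and $T_0=W$. For the rest we use induction on the
construction.

(B): Parts (a) and (b) are trivial for the blocks of order at most $1$, where
$T_2=0$. Let $S$ be of local type and $b\ne\pm1$. The orthogonal complement of
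$V(-1)$ under $q$ is $\{\pm1\}$, so $\Pf{b,y}\ne0$ for some $y\in V(-1)$. Since
$\Pf y\in T_1$, we get $\Pf bT_1=I^2$. This gives (a) and (b). Part (c) was seen
in the proof of Lemma~\ref{lem:regular}. Part (d) for $m\geq 1$ is clear since
$I^3=0$ or $W=\Z$.

(P): Parts (a), (b) and (d) can be checked in each factor. In (c), the
hypothesis passes to the projections of $U$, and we conclude as in the proof of
Lemma~\ref{lem:regular}.

(E): For $b\in xG'$ we have $T_2=T_2'\oplus T_1'\Pf b$. If $u\in T_2'$ and
$v\in T_1'$, then $\Pf b(u+v\Pf b)=u\Pf b$, which vanishes only for $u=0$. This
proves (a). For (b), it remains to show that $T_2'$ lies in the sum. By
induction, $T_2'$ is additively generated by elements $\Pf cv$ with $c\in G'$
and $v\in T_1'$, and
\[
\Pf cv=\Pf{cx}v-\Pf x\,cv .
\]
In (c), the case $U\subset G'$ was treated in the proof of
Lemma~\ref{lem:regular}. Otherwise assume $x\in U$. Then
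$K_2'\ell(x)\subset eK_2=eK_2'\oplus eK_1'\ell(x)$, so $K_2'=eK_1'$. Hence
$K/(U)=K'/(U\cap G')$ vanishes in degrees at least $2$, and every element is
$U$-regular. For (d), write $\varphi=u+v\Pf x$ with $u\in I'^m$ and
$v\in I'^{m-1}$. Then $2u\in I'^{m+2}$ and $2v\in I'^{m+1}$, so the induction
hypothesis applies to $u$ and $v$.
\end{proof}

\section{Extremal Square Classes}\label{sec:Ext}

In this section, $S$ is a finite structure with $G\ne\{1\}$ such that
\emph{$S_a$ is of elementary type for every $a\ne1$}. We assume nothing else
about $S$, and in particular not $AP_3$.

\begin{notation}
Let $\Kb=K/eK$. For $a\in G$ we put
\[
U_a=V(a)V(-a),\qquad h(a)=\dim H^3(\Kb,a),\qquad t(a)=|\Pf aT_2| .
\]
The group $U_a$ contains $a$ and $-1$. The number $t(a)$ is finite because $W$
is a finitely generated abelian group.
\end{notation}

For $a\ne1$, Lemma~\ref{lem:Kquot} gives $K/(U_a)=K(S_a)/(U_a/V(a))$. So
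$b\in G$ is $U_a$-regular if and only if its class in $S_a$ is
$U_a/V(a)$-regular. The next two lemmas show that passing from $a$ to a
suitable $b$ cannot increase $h$ or decrease $t$, and they describe what
happens in the case of equality.

\begin{lemma}\label{lem:h}
Let $a\ne1$ and let $b$ be $U_a$-regular. Then $h(b)\le h(a)$. If equality
holds, then
\[
\ell(b)\ell(U_a)K_1\subset\ell(a)K_2+eK_2 .
\]
\end{lemma}
\begin{proof}
Let $L=\ell(U_a)\Kb$, and let $N$ be the annihilator of $\ell(a)$ in $\Kb$.
Since $\ell(a)=\ell(-a)$ in $\Kb$, we have a chain of graded ideals
\[
\ell(a)\Kb\subset L\subset N\subset\Kb .
\]
Put $C=L/\ell(a)\Kb$, $Z=N/L$ and $X=\Kb/L=K/(U_a)$. Then
\[
h(a)=\dim C_3+\dim Z_3 .
\]
We use the long exact sequences for $H^*(-,b)$, together with
$H^2(X,b)=H^3(X,b)=0$. The sequences of $L\subset\Kb$ and of
$\ell(a)\Kb\subset L$ give
\[
h(b)\le\dim H^3(L,b)\le\dim H^3(\ell(a)\Kb,b)+\dim H^3(C,b).
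\]
Multiplication by $\ell(a)$ is an isomorphism $X/Z\to\ell(a)\Kb$ of degree $1$.
By the sequence of $Z\subset X$, the space
$H^3(\ell(a)\Kb,b)\cong H^2(X/Z,b)$ embeds into $H^3(Z,b)$, so its dimension is
at most $\dim Z_3$. Moreover, $\dim H^3(C,b)\le\dim C_3-\dim\ell(b)C_2$.
Altogether,
\[
h(b)\le h(a)-\dim\ell(b)C_2 .
\]
The condition $\ell(b)C_2=0$ is the asserted inclusion.
\end{proof}

By Lemma~\ref{lem:quot}, multiplication by $\Pf a$ is a well-defined and
injective $W$-linear map $W(S_a)\to W$ for $a\neq 1$. Expressions such as
$\Pf aT_1(S_a)$ refer to this map.

\begin{lemma}\label{lem:t}
Let $a\ne1$ and let $b\in G$ have its class in $\Gamma(S_a)$. Then
$t(b)\ge t(a)$. If equality holds, then
\[
\Pf{a,b}T_1(S_a)\subset\Pf aT_2 .
\]
\end{lemma}
\begin{proof}
Put $P=\Pf{a,b}T_1(S_a)$. Multiplication by $\Pf b$ and by $\Pf a$,
respectively, gives surjections
\[
\Pf aT_2\longrightarrow\Pf{a,b}T_2\longleftarrow\Pf bT_2 .
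\]
Denote their kernels by $P_1$ and $P_2$. Then $t(b)/t(a)=|P_2|/|P_1|$, so both
assertions follow once we show $P_1\subset P\subset P_2$.

Let $\varphi\in T_2$ with $\Pf{a,b}\varphi=0$. The image of $\varphi$ in
$W(S_a)$ lies in $T_2(S_a)$ and is killed by $\Pf b$. By
Lemma~\ref{lem:generic}(a), it lies in $\Pf bT_1(S_a)$. Hence
$\Pf a\varphi\in P$, which proves $P_1\subset P$.

Now let $\mu\in T_1(S_a)$ and $\psi=\Pf a\mu$. Then $\psi\in I^2$ and
$2\psi=0$, so $\psi\in T_2$. Further, $\Pf a\psi=2\psi=0$. Hence
$\Pf b\psi\in P_2$, which proves $P\subset P_2$.
\end{proof}

\begin{proposition}\label{prop:key}
There is $a\in G\setminus\{1\}$ with
$\ell(V(a))K_2\subset\ell(-a)K_2$.
\end{proposition}
\begin{proof}
Among the elements of $G$ at which $h$ is minimal, choose $a$ with $t(a)$
maximal. We may take $a\ne1$, since $h(c)\le\dim\Kb_3=h(1)$ and
$t(c)\ge1=t(1)$ for all $c\in G$.

\emph{Step 1.} We claim that
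\begin{equation}\label{eq:one}
\ell(U_a)K_2\subset\ell(a)K_2+eK_2=\ell(a)K_2+\ell(-a)K_2 .
\end{equation}
Let $b$ run over the $U_a$-regular elements. By Lemma~\ref{lem:regular} for
$S_a$, such elements exist and $K_2=\ell(U_a)K_1+\sum_b\ell(b)K_1$. They form a
union of cosets of $U_a$, so the span of the $\ell(b)$ contains $\ell(U_a)$.
Thus $K_2=\sum_b\ell(b)K_1$. Since $h(a)$ is minimal, equality holds in
Lemma~\ref{lem:h} for every such $b$. Summing the resulting inclusions gives
\eqref{eq:one}.

\emph{Step 2.} We claim that the natural map $T_2\to T_2(S_a)$ is surjective.
As $\ell(-a)=0$ in $K(S_a)$, it follows from \eqref{eq:one} that the subgroup
$U_a/V(a)$ satisfies the hypothesis of Lemma~\ref{lem:generic}(c) for $S_a$.
Hence every $b\in G$ with class in $\Gamma(S_a)$ is $U_a$-regular. By
Lemma~\ref{lem:h}, $h(b)$ is minimal as well. The choice of $a$ now gives
$t(b)\le t(a)$, so equality holds in Lemma~\ref{lem:t}. Summing over these $b$
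and using Lemma~\ref{lem:generic}(b), we get
\[
\Pf aT_2(S_a)=\sum_b\Pf{a,b}T_1(S_a)\subset\Pf aT_2 .
\]
The claim follows because multiplication by $\Pf a$ is injective on $W(S_a)$.

\emph{Step 3.} Let $\xi\in\ell(V(a))K_2$. By \eqref{eq:one}, we can write
$\xi=\ell(a)\gamma+\ell(-a)\gamma'$ with $\gamma,\gamma'\in K_2$. In
$K(S_a)=\gr(S_a)$ we have $\xi=0$, $\ell(-a)=0$ and $\ell(a)=e$, so
$e\gamma=0$ there. By Lemma~\ref{lem:generic}(d), the image of $\gamma$ is
represented by an element of $T_2(S_a)$, and hence by an element of $T_2$
according to Step 2. We have
\[
T_2=\sum_{y\in V(-1)}\Pf yI .
\]
Indeed, this is Lemma~\ref{lem:quot}(a) and (c) for $\Pf{-1}=2$ if $-1\ne1$,
and both sides equal $I^2$ if $-1=1$. With Lemma~\ref{lem:Kquot}, we obtain
\[
\gamma\in\ell(V(-1))K_1+\ell(V(a))K_1 .
\]
The second summand is killed by $\ell(a)$. The first is killed by $e$, so
$\ell(a)$ and $\ell(-a)$ act on it in the same way. Therefore
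$\ell(a)\gamma\in\ell(-a)K_2$, and $\xi\in\ell(-a)K_2$.
\end{proof}

\section{The Arason--Pfister Property}\label{sec:AP}

We now lift Proposition~\ref{prop:key} from the graded algebra to the Witt
ring.

\begin{theorem}\label{thm:AP}
Let $S$ be a finite quaternionic structure with $G\ne\{1\}$ whose Pfister
quotients $S_c$, $c\ne1$, are all of elementary type.
\begin{enumerate}
\item There is $a\ne1$ with $\ann\Pf a\cap I^m=\Pf{-a}I^{m-1}$ for all $m\ge3$.
\item $S$ satisfies $AP_k$ for all $k$.
\item $\gr(S)$ is quadratic.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $a$ as in Proposition~\ref{prop:key}. Together with
Lemmas~\ref{lem:Kquot} and~\ref{lem:ets}, that proposition gives
\begin{equation}\label{eq:two}
\ker\bigl(K_m\to\gr(S_a)\bigr)=\ell(V(a))K_{m-1}=\ell(-a)K_{m-1}
\qquad\text{for } m\ge3 .
\end{equation}

(a): Write $A_m=\ann\Pf a\cap I^m$ for $m\ge3$. Clearly
$\Pf{-a}I^{m-1}\subset A_m$. The elements of $A_m$ vanish in $W(S_a)$, so
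\eqref{eq:two} shows $A_m\subset\Pf{-a}I^{m-1}+I^{m+1}$. Hence
$A_m=\Pf{-a}I^{m-1}+A_{m+1}$, and by iteration
\[
A_m\subset\Pf{-a}I^{m-1}+I^j\qquad\text{for all } j .
\]
Let $\varphi\in A_m$ and let $\overline\varphi$ be its class in
$W/\Pf{-a}I^{m-1}$. As $W$ is noetherian, Krull's intersection theorem provides
$\iota\in I$ with $(1+\iota)\overline\varphi=0$. We also have
$2\overline\varphi=0$, because $2\varphi=\Pf{-a}\varphi$. Now $1+\iota$ is a
sum of an odd number of one-dimensional forms, so $(1+\iota)^2\in1+2W$. It
follows that $\overline\varphi=0$.

(b): Every structure satisfies $AP_k$ for $k\le2$. Let $k\ge3$ and let
$\varphi\in I^k$ be a form of dimension less than $2^k$. Since $S_a$ satisfies
$AP_k$, the image of $\varphi$ in $W(S_a)$ is zero. By (a), we have
$\varphi=\Pf{-a}\psi$ in $W$ with $\psi\in I^{k-1}$. If $-a=1$, we are done.
Otherwise, Lemma~\ref{lem:quot}(a) gives a form $\psi_0\equiv\psi$ modulo
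$J_{-a}$ such that $\Pf{-a}\otimes\psi_0$ is the anisotropic part of $\varphi$.
Then $\dim\psi_0<2^{k-1}$, and the image of $\psi_0$ in $W(S_{-a})$ lies in
$I(S_{-a})^{k-1}$. This image is zero by $AP_{k-1}$ for $S_{-a}$. Hence
$\varphi=0$ in $W$.

(c): Let $m\ge3$ and let $\xi\in K_m$ vanish in $\gr(S)$. By \eqref{eq:two}, we
have $\xi=\ell(-a)\gamma$ with $\gamma\in K_{m-1}$, and we may assume
$-a\ne1$. Let $\psi\in I^{m-1}$ represent the image of $\gamma$ in $\gr(S)$.
Then $\Pf{-a}\psi\in A_{m+1}=\Pf{-a}I^m$, so $\psi\in I^m+J_{-a}$. Thus
$\gamma$ vanishes in $\gr(S_{-a})=K/(V(-a))$. As $\ell(-a)$ kills the ideal
$(V(-a))$, we get $\xi=0$.
\end{proof}

\section{The Elementary Type Conjecture}\label{sec:ETC}

We need three known results, which are collected in
\cite[Proposition 3.18]{LS}.

\begin{proposition}\label{prop:known}
Let $S$ be a finite quaternionic structure.
\begin{enumerate}
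\item (Marshall, \cite[6.23]{Marshall}) If $V(-1)=\{1\}$, then $S$ is of
elementary type.
\item (Carson and Marshall, \cite[Section 5]{CM}) If $S$ has order at most $5$,
then $S$ is of elementary type.
\item (Bos, \cite[2.10]{Bos}, and Marshall, \cite[5.12]{Marshall}, in the
degenerate case) If $S$ has order at least $4$ and $|V(a)|=2$ for some $a$,
then $S$ is a group extension or a direct product of two structures of smaller
order.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:main}
Let $n\ge0$, and assume that every quaternionic structure of order at most $n$
that satisfies $AP_3$ is of elementary type.
\begin{enumerate}
\item Every quaternionic structure of order at most $n$ is of elementary type.
\item Every quaternionic structure $S$ of order at most $n+2$ satisfies $AP_k$
for all $k$, and $\gr(S)$ is quadratic.
\end{enumerate}
In particular, the ETC and the 3ETC are equivalent.
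\end{theorem}
\begin{proof}
In both parts we use induction on the order of $S$. By
Proposition~\ref{prop:known}(a) and Lemma~\ref{lem:ets}, we may assume
$V(-1)\ne\{1\}$. Since $-a\in V(a)$, we then have $|V(a)|\ge2$ for all
$a\in G$.

(a): All Pfister quotients of $S$ have smaller order than $S$, so they are of
elementary type by induction. By Theorem~\ref{thm:AP}(b), $S$ satisfies $AP_3$.
It is therefore of elementary type by assumption.

(b): By Proposition~\ref{prop:known}(b), we may assume that $S$ has order at
least $6$. If $|V(a)|=2$ for some $a$, we apply
Proposition~\ref{prop:known}(c), the induction hypothesis and
Lemma~\ref{lem:ets}. Otherwise $|V(a)|\ge4$ for all $a$. Then all Pfister
quotients have order at most $n$, so they are of elementary type by (a), and
Theorem~\ref{thm:AP} applies.
\end{proof}

Theorem~\ref{thm:LS} allows us to take $n=7$.

\begin{corollary}\label{cor:seven}
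Every quaternionic structure of order at most $7$ is of elementary type. Every
quaternionic structure of order at most $9$ satisfies $AP_k$ for all $k$ and
has a quadratic graded Witt ring.
\end{corollary}

\begin{remark}
Structures of elementary type are realized by fields \cite[Section 3]{LS}.
Hence every abstract Witt ring with at most $128$ square classes is the Witt
ring of a field. The numbers $492$ and $1600$ of elementary types of orders $6$
and $7$ listed in \cite[Table 2]{LS} count all quaternionic structures of these
orders. By Theorem~\ref{thm:main}, any further verification of the 3ETC by
normal quaternionic matrices will also verify the ETC in the same range.
\end{remark}

\begin{remark}
We close by indicating where the method stops. The inclusion of
Proposition~\ref{prop:key} is a statement in degree $3$ about $S$, and it is
deduced from statements in degrees at least $2$ about the Pfister quotients. If
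$I^3=0$, all Pfister quotients are totally degenerate, and Theorem~\ref{thm:AP}
does not help to decompose $S$. The ETC in orders at least $8$ therefore remains
open, even for $I^3=0$. What we have shown is that a smallest counterexample
could be told apart from the Witt ring of a field neither by the
Arason--Pfister Hauptsatz nor by Milnor's presentation of the graded Witt ring.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAH} A.~Aramova, L.~L.~Avramov, J.~Herzog, Resolutions of monomial
ideals and cohomology over exterior algebras, \emph{Trans. Amer. Math. Soc.}
352 (2000), 579--594.

\bibitem{AP} J.~K.~Arason, A.~Pfister, Beweis des Krullschen
Durchschnittsatzes f\"ur den Wittring, \emph{Invent. Math.} 12 (1971),
173--176.

\bibitem{BE} T.~Bar-On, I.~Efrat, Cofinality of Galois cohomology within purely
quadratic graded algebras, arXiv:2505.20785, 2025.

\bibitem{Bos} R.~Bos, A structure theorem for abstract Witt rings containing
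rigid elements, \emph{Indag. Math.} 51 (1989), 125--140.

\bibitem{CM} A.~B.~Carson, M.~A.~Marshall, Decomposition of Witt rings,
\emph{Canad. J. Math.} 34 (1982), 1276--1302.

\bibitem{DV} M.~Duflo, M.~Vergne, Une propri\'et\'e de la repr\'esentation
coadjointe d'une alg\`ebre de Lie, \emph{C. R. Acad. Sci. Paris S\'er. A} 268
(1969), 583--585.

\bibitem{F} R.~W.~Fitzgerald, Combinatorial techniques and abstract Witt
rings III, \emph{Pacific J. Math.} 148 (1991), 39--58.

\bibitem{JW} B.~Jacob, R.~Ware, Realizing dyadic factors of elementary type
Witt rings and pro-$2$ Galois groups, \emph{Math. Z.} 208 (1991), 193--208.

\bibitem{LS} N.~Lorenz, A.~Sch\"onert, Normal quaternionic matrices and
finitely generated Witt rings, arXiv:2505.14485 (revised version).

\bibitem{Marshall} M.~Marshall, \emph{Abstract Witt rings}, Queen's Papers in
Pure and Applied Mathematics 57, Queen's University, Kingston, 1980.

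\bibitem{MarshallETC} M.~Marshall, The elementary type conjecture in quadratic
form theory, in: \emph{Algebraic and arithmetic theory of quadratic forms},
Contemp. Math. 344, Amer. Math. Soc., 2004, 275--293.

\bibitem{MY} M.~Marshall, J.~Yucas, Linked quaternionic mappings and their
associated Witt rings, \emph{Pacific J. Math.} 95 (1981), 411--425.

\bibitem{OVV} D.~Orlov, A.~Vishik, V.~Voevodsky, An exact sequence for
$K^M_*/2$ with applications to quadratic forms, \emph{Ann. of Math.} 165
(2007), 1--13.

\bibitem{P} P.~Pstr\k{a}gowski, The Elementary Type Conjecture is true,
arXiv:2612.34634, 2026.

\bibitem{RRM} K.~M.~A.~Roberto, H.~R.~O.~Ribeiro, H.~L.~Mariano, The general
Arason--Pfister Hauptsatz, arXiv:2210.03784, 2022.

\end{thebibliography}
\end{document}
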